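# Centrality Regression on Sampled and Noisy Networks: A Sharp Threshold without a Network Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regressions on eigenvector, hub or authority centrality are usually run on a network that is sampled or measured with error. Existing inference assumes that the true network has low rank or follows a formation model. We treat it as an arbitrary fixed matrix with bounded centralities, and estimate the coefficient that a census would have produced. Suppose each node is sampled with probability $p$ and only links among sampled nodes are seen. A debiased power iteration attains the root-$n$ rate when $p>(\lambda_2/\lambda_1)^2$, where $\lambda_1$ is the leading eigenvalue or singular value and $\lambda_2$ is the norm of the rest of the network. Below this threshold every estimator is polynomially slower in the worst case. Link errors of size $\nu$ are allowed when $\lambda_2+\nu<\sqrt p\,\lambda_1$. We also give valid confidence intervals. For undirected networks, a correctly specified outcome model restores the root-$n$ rate below the threshold.

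*Keywords:* Eigenvector centrality, Hub and authority centrality, Network effect, Sampled network, Minimax lower bound

## 1 Introduction

Centrality is the usual way to put a node's position into a regression. It has been used to explain fund performance (Hochberg et al., 2007), the spread of microfinance (Banerjee et al., 2013) and currency risk premiums (Richmond, 2019). The standard practice computes the centrality from the observed network and then runs least squares. Cai et al. (2021) showed that this two-stage procedure is unreliable when the network is noisy. They proposed a supervised alternative and analyzed it for a low-rank network whose noise-to-signal ratio $\kappa$ tends to zero.

Survey networks are often far from that regime. Each person has few links, so the adjacency matrix has high rank. Only a fraction of the people are interviewed, so the error is as large as the signal. A node's centrality then depends on links that are missed with probability bounded away from zero. We pursue two goals in this setting.

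- **(G1)** Recover the regression that a census would give, with valid inference, without modelling the network or the outcome.
- **(G2)** Determine how much of the network must be observed for this to be possible at the parametric rate.

Our contributions are as follows. First, we construct an estimator with the root-$n$ rate whenever
$$\lambda_2+\nu<\sqrt p\,\lambda_1 .\tag{1}$$
Apart from its norm, nothing is assumed about the non-leading part of the network. For a fully sampled network with Gaussian errors, (1) reads $\kappa<1$, at any rank.

Second, we prove asymptotic normality and give a consistent variance estimator.

Third, we show that the threshold $p=(\lambda_2/\lambda_1)^2$, which (1) gives for exactly measured links, is sharp. Below it the minimax error is at least $n^{-1/2+\delta}$ for some $\delta>0$.

Lastly, we show what supervision adds. Below the threshold a polynomial rate remains attainable. If the network is undirected and the outcome follows the linear model, the root-$n$ rate returns for every $p>0$.

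The paper relates to three strands of literature. Work on regression with noisy networks relies on a low-rank or random graph model (Le and Li, 2020; Cai et al., 2021; Cai, 2022; Li et al., 2025; Hayes and Levin, 2026). For sampled networks, Chandrasekhar and Lewis (2016) correct several statistics analytically and fit a formation model for general ones such as eigenvector centrality. Thirkettle (2019) gives bounds, and Sun and Zhang (2026) impute the missing links. We know of no earlier model-free root-$n$ estimator for these regressions.

A second strand estimates features of a fixed graph or matrix. Inverse-probability weighting of subgraphs goes back to Horvitz and Thompson (1952) and Frank (1978). Fixed motifs are treated by Klusowski and Wu (2018), Bhattacharya et al. (2022) and Chang et al. (2022). Khetan and Oh (2017) reweight closed walks to estimate spectral moments, and our estimator uses the same kind of weights. The new difficulty is that walks of length about $\log n$ are needed, so the exact exponential growth of the variance matters. Other submatrix methods assume asymptotic freeness (Ameli et al., 2025), or have additive errors that exceed $\lambda_1$ in a bounded-degree graph (Bhattacharjee et al., 2021; Menand and Waingarten, 2026).

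A third strand supplies technique. Imaginary noise removes Gaussian bias (Stefanski, 1989), and the isometry of Bargmann (1961) gives the resulting variance. Complex analysis is used to invert erasures in population recovery (Moitra and Saks, 2013; Polyanskiy et al., 2017). Our main tool is a related inequality that replaces node sampling by $p^{-1/2}$ times a random unitary matrix. Our lower bound follows the duality between linear estimators and pairs of priors in Polyanskiy and Wu (2019).

Section 2 gives the framework and Section 3 the estimator. Section 4 states the results and Section 5 concludes. All proofs are in the Supplement.

## 2 A design-based framework

### 2.1 Set-up and centralities

The population consists of a fixed network $A_0=(a_{ij})\in\mathbb R^{n\times n}$, an outcome $y\in\mathbb R^n$, and a covariate matrix $X$ with a fixed number of columns. Write $\langle f,g\rangle=f^\top g/n$ and $\bar f=\langle\mathbf 1,f\rangle$. Decompose
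$$A_0=\lambda_1uv^\top/n+B,\qquad \langle u,u\rangle=1,\qquad \lambda_2:=\|B\|_{op}<\lambda_1 .$$
We treat two cases together.

- **(EV) Eigenvector centrality.** Here $\langle u,v\rangle=1$, $Bu=0$ and $B^\top v=0$. The regressors are $\tilde X=(X,u)$. In an undirected network $v=u$, and $\lambda_2$ is the second largest absolute eigenvalue.
- **(HA) Hub and authority centralities** (Kleinberg, 1999). Here $\langle v,v\rangle=1$, $Bv=0$ and $B^\top u=0$. The regressors are $\tilde X=(X,u,v)$, and $\lambda_2$ is the second singular value.

Let $\Gamma_{fg}=\langle f,g\rangle$ for columns $f,g$ of $(\tilde X,y)$, and let $\Gamma_0=\tilde X^\top\tilde X/n$. The target is the *census coefficient*
$$\beta^*=\Gamma_0^{-1}\tilde X^\top y/n .$$

### 2.2 Sampling and link errors

Node $i$ is sampled if $\omega_i=1$, where the $\omega_i$ are independent Bernoulli$(p)$ with $p$ known. We observe the sampled rows of $(X,y)$, and a measurement $A_{ij}$ for each pair of sampled nodes. Measurements are independent of the sampling and independent across links $e$. A link is an ordered pair, or an unordered pair in an undirected network. One of the following holds.

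- **(L0) Exact links.** $A_e=a_e$.
- **(L1) Gaussian errors.** $A_e\sim N(a_e,\sigma_e^2)$ with $\sigma_e$ known.
- **(L2) Misclassification.** $a_e\in\{0,1\}$ is reported with known false-positive and false-negative rates $\alpha_e,\alpha_e'$, where $\alpha_e+\alpha'_e\le1/2$. We set $A_e=(\text{report}-\alpha_e)/(1-\alpha_e-\alpha'_e)$.

In each case $\mathbb EA_e=a_e$. Put $\sigma_e^2=\operatorname{Var}A_e$, and let $\nu^2$ be the largest row or column sum of $(\sigma_{ij}^2)$.

## 3 Methodology

### 3.1 The debiased power iteration

Introduce a formal variable $w_i$ for each node and $m_e$ for each link. Put $W=\operatorname{diag}(w_i)$ and $M=(m_{ij})$. Define a linear map $\mathcal H$ from polynomials to random variables. It sends $1$ to $1$, is multiplicative over distinct variables, and for $j\ge1$ satisfies
$$\mathcal Hw_i^j=\frac{\omega_i}{p},\qquad 
\mathcal Hm_e^j=\begin{cases}A_e^j&\text{(L0)},\\ \mathbb E_\gamma(A_e+\mathrm i\sigma_e\gamma)^j,\ \ \gamma\sim N(0,1)&\text{(L1)},\\ A_e&\text{(L2)}.\end{cases}$$
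Then $\mathcal HF$ is unbiased for the value of $F$ at $W=I$, $M=A_0$.

Fix an even depth $K$. For a column $x$ of $(X,y)$ put $P_x=x$. In case (EV) put $P_u=(MW)^K\mathbf 1$. In case (HA) put
$$P_u=(MWM^\top W)^{K/2}\mathbf 1,\qquad P_v=(M^\top WMW)^{K/2}\mathbf 1 .$$

**Algorithm 1.**

1. For columns $f,g$ of $(\tilde X,y)$, let $F_{fg}=P_f^\top WP_g/n$ and compute $\hat F_{fg}=\mathcal HF_{fg}$.
2. Set $\hat\Gamma_{fg}=\hat F_{fg}/(\hat\mu_f\hat\mu_g)$. Here $\hat\mu_f=\hat F_{ff}^{1/2}$ if $f$ is a centrality, and $\hat\mu_f=1$ otherwise.
3. Return the least squares coefficient $\hat\beta$ computed from the Gram matrix $\hat\Gamma$. Return zero if it is undefined.

Every monomial of $F_{fg}$ that contains $m_{ij}$ also contains $w_i$ and $w_j$, so only observed data enter. With exact links, $\hat F_{fg}$ is a sum over observed walks, and a walk with $k$ distinct nodes is weighted by $p^{-k}$.

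### 3.2 Variance estimation

Fix a coordinate $c$ and write $\hat\beta_c=\Phi(\hat F)$. The statistic $\hat C(F,G)=\mathcal HF\cdot\mathcal HG-\mathcal H(FG)$ is unbiased for $\operatorname{Cov}(\mathcal HF,\mathcal HG)$. With $a,b$ ranging over pairs $(f,g)$, set
$$\hat s^2=\sum_{a,b}\partial_a\Phi(\hat F)\,\partial_b\Phi(\hat F)\,\hat C(F_a,F_b).$$

**Remark 1 (Computation).** Under (L0) and (L1), $\mathcal HF$ is the conditional mean of $F$ at independent complex draws. Take $m_e=A_e+\mathrm i\sigma_e\gamma_e$, and $w_i=0$ for unsampled nodes. For sampled nodes take $w_i=Re^{\mathrm i\phi}$, where $R=1+2/p$ and $\phi$ has density proportional to $1+(2/p)\sum_{j\ge1}R^{-j}\cos j\phi$.

One draw costs $O(K)$ matrix–vector products. Under the assumptions below, with $p$ fixed and $\lambda_1$ scaled to one, its second moment is $e^{O(K)}=n^{O(1)}$. For (L1) this uses the norm bound of Bandeira and van Handel (2016). Polynomially many draws therefore suffice, although the exponent can be large.

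## 4 Theoretical properties

The results hold along every sequence of populations satisfying the stated assumptions, and hence uniformly.

**Assumption 1.** For a constant $\tau$, we have $\|u\|_\infty,\|v\|_\infty\le\tau$ and $\bar u,\bar v\ge1/\tau$. The smallest eigenvalue of $\Gamma_0$ is at least $1/\tau$. Each column $x$ of $(X,y)$ has $n^{-1}\sum_ix_i^4\le\tau$.

**Assumption 2.** For a constant $\theta<1$,
$$\limsup_n\frac{\lambda_2+\nu}{\sqrt p\,\lambda_1}<\theta ,$$
and $np/\log^6n\to\infty$. Under (L1), $\max_e\sigma_e\log^{3/2}n=o(\sqrt p\lambda_1)$. Under (L2), $\log n=o(\sqrt p\lambda_1)$.

**Assumption 3.** The probability $p$ is bounded away from zero. The entries of $(X,y)$ are at most $n^{o(1)}$ in absolute value. The absolute row and column sums of $A_0$ are at most $n^{o(1)}\lambda_1$.

In a nonnegative network, the lower bounds on $\bar u,\bar v$ follow from the bounds on $\|u\|_\infty,\|v\|_\infty$. The last two conditions of Assumption 2 say that no single link error is influential. They are absent for exact links, so bounded-degree graphs are covered. Assumption 3 is not needed for the rate.

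**Theorem 1.** *Under Assumptions 1–2, let $\log n/\log(1/\theta)\le K=O(\log n)$. Then*
$$\hat\Gamma-\Gamma=O_P\big((np)^{-1/2}\big),\qquad \hat\beta-\beta^*=O_P\big((np)^{-1/2}\big).$$

This is the rate that would hold if the true centrality of every sampled node were revealed. Taking a column of $X$ to be an indicator gives the same rate for the mean centrality of a group.

**Theorem 2.** *Suppose also that Assumption 3 holds. There are numbers $s_n^2=O(1/n)$ such that $n(\hat s^2-s_n^2)\to0$ in probability, and the bounded-Lipschitz distance between the law of $\sqrt n(\hat\beta_c-\beta^*_c)$ and $N(0,ns_n^2)$ tends to zero. In particular, if $\liminf ns_n^2>0$, then*
$$(\hat\beta_c-\beta_c^*)/\hat s\Rightarrow N(0,1).$$

Now consider the outcome model of Cai et al. (2021),
$$y=\tilde X\beta+\varepsilon,\qquad\varepsilon\sim N(0,\sigma_y^2I).\tag{2}$$
Here $\beta$ is bounded, $\sigma_y>0$ is fixed, and $\varepsilon$ is independent of the sampling and the link errors. Under (2) the assumptions are imposed on $A_0$ and $X$ only. Let $\hat\sigma_y^2$ be the residual variance computed from $\hat\Gamma$.

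**Corollary 1.** *Under (2) and Assumptions 1–3, with $K$ as in Theorem 1,*
$$\frac{\hat\beta_c-\beta_c}{\{\hat s^2+\hat\sigma_y^2(\hat\Gamma_0^{-1})_{cc}/n\}^{1/2}}\Rightarrow N(0,1).$$

**Remark 2 (Comparison with Cai et al., 2021).** In their notation $p=1$, $\lambda_1=nd$, $\lambda_2=nd_2$ and $\nu=\sigma_a\sqrt n$. Their noise-to-signal ratio is therefore $\kappa=\nu^2/(\lambda_1-\lambda_2)^2$, and they require $\kappa\to0$. For a fixed ratio $d_2/d$, Corollary 1 allows any fixed $\kappa<1$ and any rank. In exchange it needs known error variances, Assumption 3, and bounded centralities with nonzero means.

The next theorem shows that the sampling threshold cannot be lowered.

**Theorem 3.** *Fix $0<t<1$ and $0<p<t^2$, and let links be exact. There is $\delta>0$ such that*
$$\liminf_{n\to\infty}\ \inf_{\check\beta}\ \sup\ \mathbb P\big(\|\check\beta-\beta^*\|\ge n^{-1/2+\delta}\big)\ge\tfrac12 .$$
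*The infimum is over all estimators. The supremum is over populations that satisfy Assumption 1 with an absolute $\tau$ and have $\lambda_2\le t\lambda_1$, $X=\mathbf 1$, $\|y\|_\infty\le1$, and absolute row and column sums $O(\lambda_1)$. It may be restricted to any one of these classes:*

1. *nonnegative directed networks, in case (EV);*
2. *undirected networks with real weights, in case (EV);*
3. *directed networks with real weights, in case (HA).*

*For nonnegative undirected networks the conclusion holds when $\sqrt p<t/(1+\sqrt{1-t^2})$, and so whenever $p\le t^2/4$.*

**Remark 3 (Origin of the threshold).** A path through $j$ nodes can move a centrality by about $t^j$, and it is observed with probability $p^j$. After reweighting, its second moment is $(t^2/p)^j$. Theorem 1 shows that no network is worse than this, however its walks overlap or revisit nodes. Theorem 3 shows that no estimator avoids the cost.

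**Theorem 4.** *Fix any $p>0$ and $t<1$. Suppose that links are exact, Assumption 1 holds, $\lambda_2\le t\lambda_1$, and the absolute row and column sums of $A_0$ are $O(\lambda_1)$.*

1. *If the entries of $(X,y)$ are $n^{o(1)}$, there are $c_0,\delta'>0$ such that $K=2\lfloor c_0\log n\rfloor$ gives $\hat\beta-\beta^*=O_P(n^{-\delta'})$.*
2. *In case (EV), suppose that the network is undirected, $X$ has bounded entries, and (2) holds with $|\beta_u|\ge1/\tau$. Then some estimator satisfies $\tilde\beta-\beta=O_P(n^{-1/2})$.*

**Remark 4 (The role of supervision).** Under (2), $y-X\beta_x$ is a noisy multiple of the eigenvector. The eigenvector equation then identifies $\beta$ from walks of bounded length, which is why the threshold disappears.

## 5 Conclusion and discussion

Centrality regression does not require a model for the network. For exactly measured links, the root-$n$ rate is uniformly attainable when $p>(\lambda_2/\lambda_1)^2$ and unattainable when the inequality is reversed.

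Several questions remain open. We have not treated the boundary case or found the exact exponent below the threshold. For nonnegative undirected networks the threshold is located only within a factor of four. With link errors, (1) is shown to be sufficient but not necessary, and the error rates must be known. Unbounded centralities and faster computation also deserve study.

---

# Supplement

Section S1 sets notation and states two propositions. Sections S2–S4 prove the theorems, and Section S5 proves the propositions.

## S1 Definitions and two propositions

Each $F_{fg}$ is homogeneous in $M$, and Algorithm 1 does not depend on scale. Except in Section S3, we therefore divide all link quantities by $\lambda_1$ and take $\lambda_1=1$. Throughout, $n$ is large, and $C$ depends only on the constants in the assumptions. Each $F_{fg}$ has degree at most $4K+1$, and every product formed below has degree at most $D=9K$.

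**Proposition S1.** *There are independent complex random variables $Z_e$, one for each node and link, with $\mathbb EZ_e^j=0$ for all $j\ge1$ and the following properties. Substitute $w_i=1+Z_i$ and $m_e=a_e+Z_e$. Then every polynomial $F$ satisfies*
$$\mathbb E|\mathcal HF|^2\le\mathbb E|F|^2 .\tag{S1}$$
*Moreover $|1+Z_i|=p^{-1/2}$ for nodes, and $\mathbb E|Z_e|^2=\sigma_e^2$ for links. The link variables are circular Gaussian under (L1). Under (L2) they are bounded by $3$ before rescaling.*

Polynomials are evaluated at these variables from now on. We write $\|G\|^2=\mathbb E\|G\|_2^2$ for a scalar or vector polynomial $G$, and $Z=(Z_{ij})$ for the matrix of link variables.

Each $F_{fg}$ has the form
$$F_{fg}=n^{-1}r_0^\top WM_1W\cdots M_LW\ell_{L+1},\qquad L\in\{0,K,2K\},$$
with $M_s\in\{M,M^\top\}$. Write
$$M_s=\ell_sr_s^\top/n+Y_s,\qquad Y_s=B_s+Z^{(s)},$$
where $(\ell_s,r_s,B_s,Z^{(s)})$ is $(u,v,B,Z)$ or $(v,u,B^\top,Z^\top)$.

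Number the factors $W$ by *positions* $0,\dots,L$, and put $c_s=\langle r_s,\ell_{s+1}\rangle$. There are three kinds of position.

- The *centre* lies between $P_f^\top$ and $P_g$. There $c_s=\Gamma_{fg}$.
- If $f$ is a centrality, its *outer end* is next to the starting vector $\mathbf 1$. There $c_s=:\mu_f\in\{\bar u,\bar v\}$. For an observed column put $\mu_f=1$.
- All other positions are *regular*. In both (EV) and (HA) they satisfy
$$c_s=1,\qquad r_s^\top B_{s+1}=0,\qquad B_s\ell_{s+1}=0.\tag{S2}$$

A *block* of length $j\ge0$ is an interval $I=\{s,\dots,s+j\}$ of positions. Define
$$\Delta_I=n^{-1}r_s^\top WY_{s+1}W\cdots Y_{s+j}W\ell_{s+j+1}-c_s1\{j=0\}.$$

**Proposition S2.** *Under the conditions of Theorem 1, for each block $I$ of length $j$ and each scalar polynomial $G$ with $\deg G+2j+1\le D$,*
$$\|\Delta_IG\|\le C\,\theta^{j/2}\sqrt{\frac{j+1+\deg G}{np}}\;\|G\|.\tag{S3}$$

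## S2 Proofs of Theorems 1–2 and Corollary 1

### S2.1 Proof of Theorem 1

**(1) Expansion.** In each $M_s$ choose either the rank-one part or $Y_s$. The rank-one factors cut the positions into consecutive blocks. The resulting term is the product over these blocks of $\Delta_I+c_s1\{j=0\}$. Multiplying out gives
$$F_{fg}=\sum_{\mathcal I}\ \prod_{I\in\mathcal I}\Delta_I\prod_{s\text{ not covered by }\mathcal I}c_s ,$$
where $\mathcal I$ ranges over families of disjoint blocks. The empty family gives $F^\circ_{fg}=\mu_f\mu_g\Gamma_{fg}$.

By (S3), multiplying by $\Delta_I$ changes a norm by a factor of at most $\epsilon_I=C\theta^{j/2}\sqrt{K/(np)}$. Also
$$\sum_I\epsilon_I\le\epsilon:=CK^{3/2}(np)^{-1/2}\to0 .$$
At most three of the $c_s$ differ from one, and these are bounded. Families of $m$ blocks thus contribute a factor of at most $C\epsilon^m/m!$. Let $R_{fg}$ collect the families with $m\ge2$. For $\deg G\le4K+1$,
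$$\|(F_{fg}-F^\circ_{fg})G\|\le C\epsilon\|G\|,\qquad\|R_{fg}G\|\le C\epsilon^2\|G\|.\tag{S4}$$

A block that avoids the centre lies in the half belonging to $f$ or to $g$. Its value does not depend on the other half, and transposition leaves it unchanged. Let $\Lambda_f$ be the sum of these $\Delta_I$ over the half of $f$, with $\Delta_I$ divided by $\mu_f$ when $I$ contains the outer end. For an observed column, $\Lambda_f=0$. Then
$$F_{fg}=F^\circ_{fg}(1+\Lambda_f+\Lambda_g)+\Psi_{fg}+R_{fg},\qquad \Psi_{fg}=\sum_{I\ni\text{centre}}\Delta_I\prod_{s\notin I}c_s .$$

**(2) Cancellation.** By Assumption 1, $\Phi$ has bounded first and second derivatives near $F^\circ$, and $\Phi(F^\circ)=\beta_c^*$. The function $\Phi$ is unchanged when each $F_{fg}$ is multiplied by $k_fk_g$, where $k_f>0$ for centralities and $k_f=1$ otherwise. Differentiating this invariance gives
$$\sum_{f,g}\partial_{fg}\Phi(F^\circ)F^\circ_{fg}(\Lambda_f+\Lambda_g)=0 .$$
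Hence
$$\nabla\Phi(F^\circ)^\top(F-F^\circ)=\psi+R,\qquad\psi=\sum_{f,g}\partial_{fg}\Phi(F^\circ)\Psi_{fg},\tag{S5}$$
where $R$ obeys the second bound in (S4).

By (S1) and (S4), $\hat F-F^\circ=O_P(\epsilon)$. Taylor's theorem gives
$$\hat\beta_c-\beta_c^*=\mathcal H\psi+O_P(\epsilon^2)=\mathcal H\psi+o_P\big((np)^{-1/2}\big),\tag{S6}$$
since $K^6=o(np)$.

At most $j+1$ blocks of length $j$ contain the centre. So (S3) gives
$$\|\psi\|\le C(np)^{-1/2}\sum_j(j+1)^{3/2}\theta^{j/2}\le C(np)^{-1/2}.$$
Now (S1) proves the claim for $\hat\beta$. Each entry of $\hat\Gamma$ has the same invariance, so the argument applies to it as well. ∎

### S2.2 Proof of Theorem 2

Put $s_n^2=\operatorname{Var}\mathcal H\psi$.

**(1) Truncation.** Let $\psi_k$ keep only the blocks of length at most $k$. Applying (S3) once and then twice gives numbers $\delta_k\to0$, independent of $n$, with
$$\sqrt n\,\|\psi-\psi_k\|+n\|\psi^2-\psi_k^2\|\le\delta_k .$$
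By (S1) and Cauchy–Schwarz,
$$n\,\mathbb E|\mathcal H\psi-\mathcal H\psi_k|^2\le\delta_k^2,\qquad n\,\mathbb E|\hat C(\psi,\psi)-\hat C(\psi_k,\psi_k)|\le C\delta_k.\tag{S7}$$
For $k<K$, every block of positive length in $\psi_k$ has a regular endpoint. By (S2), $\psi_k$ vanishes at $W=I$, $M=A_0$. Thus $\mathbb E\mathcal H\psi_k=0$.

**(2) Cumulants.** Fix $k$ and expand $\psi_k=n^{-1}\sum_\pi T_\pi$. Here $\pi$ specifies one of $O(1)$ block types and a walk with at most $k$ steps. Each $T_\pi$ is a coefficient of size at most $n^{o(1)}$ times factors $w_i$, $w_i-1$ or $m_{ij}-u_iv_j/n$ along the walk.

Take a bounded number of variables of the form $\mathcal HT_\pi$ or $\mathcal H(T_\pi T_{\pi'})$. The expectation of their product factors over nodes and links. Each node contributes $O(1)$. In each of (L0)–(L2), a nonempty bounded product of terms $\mathcal Hm_e^j$ with $j\ge1$ has mean $O(|a_e|+\sigma_e^2)$. So each traversed pair $\{i,j\}$ contributes $O(\chi_{ij})$, where
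$$\chi_{ij}=|a_{ij}|+|a_{ji}|+\sigma_{ij}^2+\sigma_{ji}^2+1/n .$$
The matrix $\chi$ has bounded entries and row sums at most $n^{o(1)}$.

The joint cumulant of $\mathcal HT_{\pi_1},\dots,\mathcal HT_{\pi_m}$ vanishes unless the union of the walks is connected. In that case it is at most $n^{o(1)}\prod\chi_{ij}$, with the product over distinct traversed pairs. There are $O(1)$ shapes of union. Summing each shape along a spanning tree gives at most $n^{1+o(1)}$.

The $m$-th cumulant of $\sqrt n\,\mathcal H\psi_k$ is therefore at most $n^{1-m/2+o(1)}$, which tends to zero for $m\ge3$. Its variance is bounded. By the method of moments along subsequences, its law is within $o(1)$ of the centred normal law with the same variance. Letting $k\to\infty$ and using (S6) and (S7) proves the normal approximation.

**(3) The variance estimator.** The term $\hat C(T_\pi,T_{\pi'})$ vanishes unless the two walks share a node. So $\operatorname{Var}\{n\hat C(\psi_k,\psi_k)\}$ is $n^{-2}$ times a sum over connected quadruples of walks. By the same count it is at most $n^{-1+o(1)}$. Unbiasedness and (S7) now give $n\hat C(\psi,\psi)-ns_n^2\to0$ in probability.

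The form $\hat C$ is bilinear and vanishes if either argument is constant. By (S1),
$$\mathbb E|\hat C(G,G')|\le\|G\|\|G'\|+\|GG'\| .$$
Hence (S4) gives $\hat C(F_a,F_b)=O_P(\epsilon^2)$. Replacing $\nabla\Phi(\hat F)$ by $\nabla\Phi(F^\circ)$ changes $\hat s^2$ by $O_P(\epsilon^3)$, and so does dropping $R$ from (S5). Since $n\epsilon^3\to0$, the proof is complete. ∎

### S2.3 Proof of Corollary 1

With probability tending to one, $y$ meets Assumptions 1 and 3. Theorems 1–2 therefore apply conditionally on $\varepsilon$, and $\hat\sigma_y^2\to\sigma_y^2$ in probability.

Write $y=y'+\tilde X(\beta^*-\beta)$. Then $y'$ is independent of $\beta^*-\beta\sim N(0,\sigma_y^2\Gamma_0^{-1}/n)$. The polynomial $\psi$ is linear in $y$. Replacing $y$ by $y'$ thus changes both $\mathcal H\psi$ and $s_n$ by $O_P(1/n)$.

Given $y'$, the error $\hat\beta_c-\beta_c$ is the sum of two independent terms, up to $o_P(n^{-1/2})$. One is asymptotically $N(0,s_n^2)$. The other is exactly $N(0,\sigma_y^2(\Gamma_0^{-1})_{cc}/n)$, with variance of order $1/n$. The claim follows. ∎

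## S3 Proof of Theorem 3

Put $\varrho=(1-p)/p$ and choose $t'<t$ close to $t$. A *gadget* consists of an $m\times m$ matrix $\Theta$ with $\|\Theta\|_{op}\le t'$, vectors $y^\circ,z^\circ\in[-1,1]^m$, and a family $\mathcal S$ of sets of nodes.

For a set $T$, delete its rows and columns from $I-\Theta$, invert, and pad with zeros. Call the result $G_{-T}$. Define
$$f(T)=y^{\circ\top}G_{-T}z^\circ,\qquad\nabla_Sf=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f(T),\qquad V=\sum_{S\in\mathcal S}\varrho^{|S|}(\nabla_Sf)^2 .$$
For every large $k$, Section S3.2 constructs gadgets with the following properties. Constants may depend on $p$ and $t$.

- (a) $m,|\mathcal S|\le C^k$, each $S\in\mathcal S$ has $2\le|S|\le k$, and $\Theta$ has bounded absolute row and column sums.
- (b) The entries of $G_{-T}z^\circ$ and $G_{-T}^\top z^\circ$ are $O(\sqrt k)$ whenever $|T|\le k$.
- (c) $V\ge me^{c_1k}$ for some $c_1>0$.

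### S3.1 From gadgets to the lower bound

**(1) Two priors.** Define a signed measure on sets $T$ by
$$\xi=V^{-1/2}\sum_{S\in\mathcal S}\varrho^{|S|}\,\nabla_Sf\sum_{T\subseteq S}(-1)^{|S\setminus T|}\delta_T .$$
Then $\int f\,d\xi=\sqrt V$, and the total variation $|\xi|$ is at most $C^k$. Since $|S|\ge2$, $\xi$ annihilates constants and additive functions of $T$.

Take $k=\lfloor c_2\log n\rfloor$, with $c_2$ so small that $m,|\xi|\le n^{0.01}$. Put $J=\lfloor n/(8m)\rfloor$, $\eta=1/\log n$ and $h=\eta/\sqrt J$. With $\xi^\pm$ the positive and negative parts of $\xi$, let
$$\pi_\pm=(1-h|\xi|/2)\,\delta_\emptyset+h\xi^\pm .$$
These are probability measures with $\pi_+-\pi_-=h\xi$ and $\pi_\pm(\emptyset)\ge1/2$.

**(2) The population.** Build it as follows.

- Take $J$ copies of the gadget with $y=y^\circ$ and $J$ copies with $y=-y^\circ$. Set $z=\eta z^\circ$ on all of them.
- Independently delete a set of nodes from each copy. Its law is $\pi_+$ in the first group and $\pi_-$ in the second.
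- Add $\lfloor n/4\rfloor$ *anchor* nodes with $z=1$ and $y=0$.
- Add *null* nodes with $z=y=0$ until there are $n$ nodes in total.

Let $\boldsymbol\Theta$ be the direct sum of the surviving gadget matrices, extended by zero. Set
$$A_0=\boldsymbol\Theta+\gamma zz^\top/n .$$
The nonrandom number $\gamma=4+o(1)$ is chosen so that $\gamma z^\top(I-\boldsymbol\Theta)^{-1}z/n=1$ when nothing is deleted. Label the nodes uniformly at random.

This is hypothesis $+$. Hypothesis $-$ replaces $y$ by $-y$. That negates $\beta^*$, and it is equivalent to exchanging $\pi_+$ and $\pi_-$.

**(3) The hypotheses are indistinguishable.** Reveal the positions of the sampled surviving nodes in each copy, and the numbers of sampled anchors and null nodes. The data can be generated from this information by random labelling, in the same way under both hypotheses.

Consider one copy. Relative to no deletion, the revealed set has density $\prod_{i\in T}1\{\omega_i=0\}/(1-p)$ when $T$ is deleted. The two mixture densities are at least $1/2$, and they differ by
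$$hV^{-1/2}\sum_{S\in\mathcal S}\varrho^{|S|}\,\nabla_Sf\prod_{i\in S}\Big(\frac{1\{\omega_i=0\}}{1-p}-1\Big).$$
The products are orthogonal with squared norms $\varrho^{-|S|}$, so this difference has squared norm $h^2$. The squared Hellinger distance over all copies is therefore at most $Jh^2=\eta^2\to0$.

The number $N_{\rm del}$ of deleted nodes has the same law under both hypotheses. Its variance is at most $Jh|\xi|k^2=o(n)$. Given the deletions, the null count is an independent binomial variable with $n_0+N_{\rm del}$ trials, where $n_0\ge n/2$. Adding one trial changes its law by $O(n^{-1/2})$ in total variation. So $N_{\rm del}$ may be replaced by $\lfloor\mathbb EN_{\rm del}\rfloor$ at a cost of $o(1)$. The total variation distance between the two hypotheses thus tends to zero.

**(4) The targets are separated.** With probability tending to one, at most $n^{0.52}$ copies suffer a deletion. On this event, the function $\gamma z^\top(\lambda I-\boldsymbol\Theta)^{-1}z/n$ equals $1+O(n^{-0.47})$ at $\lambda=1$. Its derivative near there is $-\lambda^{-2}+o(1)$. So it equals one at some $\lambda=1+O(n^{-0.47})$.

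This $\lambda$ is an eigenvalue of $A_0$, with right and left eigenvectors
$$u\propto(\lambda I-\boldsymbol\Theta)^{-1}z,\qquad v\propto(\lambda I-\boldsymbol\Theta^\top)^{-1}z .$$
By (b) and $\eta\sqrt k\to0$, both normalized vectors are uniformly $2+o(1)$ on anchors and $o(1)$ elsewhere. Hence $\|A_0-\lambda uv^\top/n\|_{op}\le t'+o(1)$ and $\bar u,\bar v\to1/2$. The population therefore belongs to the class in Theorem 3.

Write $T_c$ and $T'_c$ for the deleted sets in the two groups. Undeleted copies cancel in pairs, so
$$y^\top(\lambda I-\boldsymbol\Theta)^{-1}z=\eta\sum_{c=1}^J\{f(T_c)-f(T_c')\}+O(n^{0.06}).$$
The first term on the right has mean $\eta^2\sqrt{JV}$ and variance $O(Jh|\xi|m^2)=o(n)$. Similarly, $n\bar y$ has mean zero and variance $o(n)$. By (c), there is $\delta>0$ such that, with probability tending to one,
$$\beta_u^*=\frac{\langle y,u\rangle-\bar y\bar u}{1-\bar u^2}>n^{-1/2+\delta}.$$
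An estimator with error below $n^{-1/2+\delta}$ would identify the hypothesis by its sign. By Step 3, its failure probabilities under the two hypotheses sum to at least $1-o(1)$. This gives the bound.

### S3.2 The gadgets

**Nonnegative directed networks.** Take a directed path on $m=k$ nodes, with $\Theta_{i,i+1}=t'$, $y^\circ=e_1$ and $z^\circ=e_k$. Let $\mathcal S$ contain all sets of size at least two. Then $f(\emptyset)=t'^{\,k-1}$, and $f(T)=0$ for $T\neq\emptyset$. So
$$V=f(\emptyset)^2(p^{-k}-1-k\varrho).$$
Property (c) holds when $t'^2>p$, and (a) and (b) are immediate.

**Nonnegative undirected networks.** Use instead the undirected path with weights $t'/2$. The tridiagonal recurrence gives
$$\det(I-\Theta)\le(k+1)\big\{(1+\sqrt{1-t'^2})/2\big\}^k .$$
Hence $f(\emptyset)=(t'/2)^{k-1}/\det(I-\Theta)\ge\{t'/(1+\sqrt{1-t'^2})\}^k/(k+1)$. The same formula for $V$ gives (c) in the stated range.

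**Undirected networks with real weights.** The inequality $p<t'^2$ is equivalent to $\varrho t'^2/(1-t'^2)>1$. We can therefore choose a large power of two $N$, and $a\in(2/N)\mathbb Z$ close to $t'$, such that
$$q:=\varrho\,\Big(1-\frac1N\Big)\frac{t'^2(1-a^2)}{(1-t'a)^2}>1 .$$

Let $U_0$ be the symmetric orthogonal Hadamard matrix with entries $\pm N^{-1/2}$. Let $O_0=U_0\operatorname{diag}(\pm1)U_0$, with signs averaging to $-a$. Then $O_0$ is symmetric and orthogonal, and all its diagonal entries equal $-a$.

Erdős and Sachs (1963) showed that for $N\ge3$ and every $g\geq 3$ there is an $N$-regular graph of girth at least $g$ with at most $4N^g$ vertices. Its bipartite double cover gives an $N$-regular bipartite graph $\mathcal G$ of girth greater than $2k+4$, with $m\le C^k$ edges. The *edges* of $\mathcal G$ are the nodes of the gadget.

Let $U$ act as $U_0$ on the $N$ edges at each left vertex. Let $O$ act as $O_0$ on the $N$ edges at each right vertex. Set $\Theta=t'UOU$. Then $\Theta^2=t'^2I$, so
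$$G:=(I-\Theta)^{-1}=(I+\Theta)/(1-t'^2).$$
The entries of $UOU$ are as follows.

- If $i$ and $j$ have the same left vertex, the entry is $-a\delta_{ij}$.
- If their left vertices are distinct and are joined to a common right vertex by edges $e,e'$, the entry is $\pm O_{ee'}/N$.
- Otherwise the entry is zero.

Thus $\Theta$ and $G$ have bounded absolute row sums. Property (b) follows from
$$G_{-T}=G-G_{\cdot T}G_{TT}^{-1}G_{T\cdot}\,,\tag{S8}$$
because the eigenvalues of $G$ lie in $[1/2,1/(1-t')]$.

Call $(i_0,\dots,i_{k+1})$ *admissible* if its left vertices are the successive left vertices of a non-backtracking path in $\mathcal G$. By the girth condition, $G$ is tridiagonal on such a sequence. Let $\mathcal S$ consist of the interiors $S=\{i_1,\dots,i_k\}$. Then (a) holds.

By (S8), the $(i_0,i_{k+1})$ entry of $G_{-T}$ vanishes for $T\subsetneq S$. For $T=S$ it is $\pm\prod_{l=0}^kG_{i_li_{l+1}}/\det G_{SS}$. Hadamard's inequality bounds $\det G_{SS}$ by $G_{11}^k$. So
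$$\big|\nabla_S(G_{-\cdot})_{i_0i_{k+1}}\big|\ge G_{11}^{-k}\prod_{l=0}^k|G_{i_li_{l+1}}|,\qquad G_{11}=\frac{1-t'a}{1-t'^2}.$$

At each step of an admissible sequence there are at least $N-1$ choices of $e$. For each of them, $\sum_{e'\ne e}O_{ee'}^2=1-a^2$, and each $e'$ allows $N$ choices of the next node. The squared entries of $UOU$ over admissible continuations thus sum to at least $(1-1/N)(1-a^2)$.

Now draw the entries of $y^\circ$ and $z^\circ$ as independent random signs. An admissible sequence is determined by $(i_0,S,i_{k+1})$. Hence
$$\mathbb EV=\varrho^k\sum_{S\in\mathcal S}\sum_{i,j}\{\nabla_S(G_{-\cdot})_{ij}\}^2\ge C^{-1}m\,q^k .$$
Some choice of signs therefore satisfies (c).

**Hub and authority centralities.** In the last construction, negate the columns of $A_0$ that belong to one third of the anchors. The singular values and $u$ are unchanged, and $v$ is $u$ with those entries negated. So $\bar v\to1/6$, and the Gram matrix of $(\mathbf 1,u,v)$ has a nonsingular limit.

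Step 3 is unaffected if we reveal the counts of both kinds of anchor. Also $\langle y,v\rangle=\langle y,u\rangle$. Thus $\beta^*=\langle y,u\rangle(b^\circ+o_P(1))$ for a fixed vector $b^\circ\neq0$, and Step 4 applies to $b^{\circ\top}\beta^*$. ∎

## S4 Proof of Theorem 4

**(1) Polynomial rate.** The statistic $\hat F_{fg}$ is a sum over walks with at most $2K$ steps. Two terms are uncorrelated unless their walks share a node. The total absolute weight of the walks through a given node, including inverse probabilities, is at most $C^Kn^{o(1)}$. Hence
$$\operatorname{Var}\hat F_{fg}\le C^Kn^{-1+o(1)},\qquad\mathbb E\hat F_{fg}=F_{fg}^\circ+O(t^K).$$
A small enough $c_0$ gives the claim. It also gives $\hat\lambda:=\hat F_{uu}^{1/(2K)}\to1=\lambda_1$ in probability.

**(2) Supervised estimator.** For a fixed integer $k$, let $x_k=A_0^k\mathbf 1=\bar uu+B^k\mathbf 1$, and define
$$g(b,\lambda)=n^{-1}(X,x_k)^\top(A_0-\lambda I)(y-Xb).$$
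Its mean $\bar g$ over $\varepsilon$ vanishes at $(\beta_x,1)$. The Jacobian there is
$$\begin{pmatrix}X^\top(I-A_0)X/n&-\beta_uX^\top u/n\\0&-\beta_u\bar u\end{pmatrix}+O(t^k).$$
The upper left block dominates $(1-t)X^\top(I-uu^\top/n)X/n$, which dominates $(1-t)\tau^{-1}I$. We fix $k$ so large that the Jacobian has a bounded inverse.

The map $g$ is quadratic in $(b,\lambda)$, and its coefficients are sums over walks with at most $k+1$ steps. Replace them by their inverse-probability estimates to obtain $\hat g$. Here $X$ is bounded and the $y_i$ have bounded moments. The variance count of Step 1 thus shows that the coefficients of $\hat g-\bar g$ are $O_P(n^{-1/2})$.

By the inverse function theorem, with probability tending to one $\hat g$ has a unique zero in a fixed neighbourhood of $(\beta_x,1)$. This zero $(\tilde\beta_x,\tilde\lambda)$ is within $O_P(n^{-1/2})$ of $(\beta_x,1)$. It can be found as the zero nearest to the consistent pilot $(\hat\beta_x,\hat\lambda)$, with $\lambda$ measured in units of $\hat\lambda$.

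Finally, put $e=y-X\beta_x$ and $\bar a=\operatorname{tr}(A_0)/n\le t+1/n$. Then
$$\frac{e^\top(A_0-\bar aI)e}{n(\lambda_1-\bar a)}=\beta_u^2+O_P(n^{-1/2}).$$
Substitute $\tilde\beta_x$, $\tilde\lambda$, and inverse-probability estimates of the sums. This changes the ratio by $O_P(n^{-1/2})$. Take its square root, with the sign of the pilot $\hat\beta_u$. ∎

## S5 Proofs of the propositions and a technical lemma

### S5.1 Proof of Proposition S1

By independence, both sides of (S1) are squared Hilbert tensor norms, and $\mathcal H$ is a tensor product of one-variable maps. A tensor product of contractions is a contraction. It is therefore enough to treat one variable. If its variance $\sigma^2$ is zero, take $Z=0$.

**Gaussian case.** The map $\mathcal H$ sends $(m-a)^j$ to $\sigma^j\mathrm{He}_j((A-a)/\sigma)$, where $\mathrm{He}_j$ is the Hermite polynomial. These images are orthogonal with squared norms $j!\,\sigma^{2j}$. So are the powers $Z^j$ of a circular Gaussian variable with $\mathbb E|Z|^2=\sigma^2$. Thus (S1) holds with equality.

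**Two-point case.** Here the true value is $a\in\{0,1\}$, and it has an unbiased estimate of variance $\sigma^2$. This covers (L2) before rescaling. It also covers nodes, with $a=1$ and $\sigma^2=1/p-1$. For a polynomial $F$,
$$\mathbb E|\mathcal HF|^2=|F(a)|^2+\sigma^2|F(1)-F(0)|^2 .$$

Let $\rho=(1+\sigma^2)^{-1/2}$, and let $\zeta$ be uniform on the unit circle. Put
$$\phi(\zeta)=\frac{\sigma^2\rho\,\zeta}{1-\rho\zeta},\qquad Z=(1-2a)\phi(\zeta).$$
The function $\phi$ is analytic on the closed disc, with $\phi(0)=0$ and $\phi(\rho)=1$. Hence $\mathbb EZ^j=0$ for $j\ge1$. Direct calculation gives $\mathbb E|Z|^2=\sigma^2$ and $|Z|\le1+1/\rho$. This bound is below $3$ under (L2), where $\sigma\le1$.

Expand $F(a+Z)=\sum_jg_j\zeta^j$. Then $g_0=F(a)$, and evaluation at $\zeta=\rho$ gives $F(1-a)$. By Cauchy–Schwarz,
$$|F(1)-F(0)|^2=\Big|\sum_{j\ge1}g_j\rho^j\Big|^2\le\frac{\rho^2}{1-\rho^2}\sum_{j\ge1}|g_j|^2=\sigma^{-2}\sum_{j\ge1}|g_j|^2 .$$
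This proves (S1). For a node, $\rho=\sqrt p$ and
$$1+Z=\frac1\rho\cdot\frac{\rho-\zeta}{1-\rho\zeta},$$
which has modulus $p^{-1/2}$. ∎

### S5.2 Proof of Proposition S2

**Lemma S1.** *Under the conditions of Theorem 1, there is $\nu'=\nu+o(\sqrt p)$ with the following property. For every vector polynomial $\eta$ of degree less than $d\le D$, and every fixed vector $x$,*
$$\|Z\eta\|\le\nu'\|\eta\|,\qquad\|x^\top Z\eta\|\le\sqrt{2d}\,\nu'\|x\|_\infty\|\eta\|,\qquad\|x^\top(W-I)\eta\|\le2\sqrt{d/p}\,\|x\|_\infty\|\eta\| .$$
*The same bounds hold for $Z^\top$.*

Since $\sqrt p\,W$ is unitary, $\|W\eta\|=p^{-1/2}\|\eta\|$. Assumption 2 gives $\lambda_2+\nu'\le\theta\sqrt p$. So Lemma S1 yields
$$\|Y_sW\eta\|\le\theta\|\eta\|.\tag{S9}$$
All the vectors $r_s,\ell_s$ have Euclidean norm $O(\sqrt n)$. There are three cases.

**Length zero.** Here $\Delta_IG=n^{-1}\mathbf 1^\top(W-I)\eta$, with $\eta_i=(r_s)_i(\ell_{s+1})_iG$. The bounded fourth moments give $\|\eta\|\le C\sqrt n\|G\|$. The third bound of Lemma S1 proves (S3).

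**Positive length with a regular endpoint.** After transposing if necessary, the left endpoint $s$ is regular. Then $r_s\in\{u,v\}$ is bounded. Put
$$\eta'=WY_{s+2}W\cdots Y_{s+j}W\ell_{s+j+1}G,\qquad\eta=Y_{s+1}\eta' .$$
Since $r_s^\top B_{s+1}=0$,
$$n\Delta_IG=r_s^\top(W-I)\eta+r_s^\top Z^{(s+1)}\eta' .$$
By (S9), both $\|\eta\|$ and $\nu'\|\eta'\|$ are at most $C\theta^j\sqrt n\|G\|$. Lemma S1 with $d=\deg G+2j+1$ proves (S3).

**Positive length with no regular endpoint.** Distinct non-regular positions are at least $K$ apart. So $j\ge K$, and $\theta^{j/2}\le n^{-1/2}$. By (S9),
$$\|\Delta_IG\|\le Cp^{-1/2}\theta^j\|G\|\le C\theta^{j/2}(np)^{-1/2}\|G\|.\qquad∎$$

### S5.3 Proof of Lemma S1

Let $\Pi_e$ integrate out $Z_e$, and let $Q_e=I-\Pi_e$. These are commuting orthogonal projections. Since $\mathbb EZ_e^j=0$, the map $\Pi_e$ sets $Z_e=0$ in a polynomial. Consequently, monomials that involve different sets of variables are orthogonal.

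A monomial of degree at most $d$ involves at most $d$ variables. Grouping monomials by their set of variables gives the first inequality below. Applying Cauchy–Schwarz within each group gives the second:
$$\sum_e\|Q_eG\|^2\le d\,\|G\|^2,\qquad\Big\|\sum_eG_e\Big\|^2\le d\sum_e\|G_e\|^2.\tag{S10}$$
Here all degrees are at most $d$, and each $G_e$ is divisible by $Z_e$. The second inequality and $|Z_i|\le2p^{-1/2}$ prove the bound for $W-I$.

For a link $e$ and $\deg G<D$, we have $\|Z_eG\|\le b\|G\|$, with $b$ chosen as follows.

- Under (L0), $b=0$.
- Under (L1), $b=\sqrt D\max_e\sigma_e$, by the norms of the powers $Z_e^j$.
- Under (L2), $b$ is $3$ divided by the original $\lambda_1$.

In each case $\sigma_e\le b$, and $Db=o(\sqrt p)$ by Assumption 2. Set $\nu'=\nu+2Db$. Independence also gives $\|Z_e\Pi_eG\|=\sigma_e\|\Pi_eG\|$.

Split $\eta_j=\Pi_{ij}\eta_j+Q_{ij}\eta_j$. Minkowski's inequality and (S10) give
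$$\Big(\sum_{i,j}\|Z_{ij}\eta_j\|^2\Big)^{1/2}\le(\nu+b\sqrt D)\|\eta\| .$$
Each variable appears at most twice in $Z$. The second inequality of (S10) therefore proves the bound for $x^\top Z\eta$.

For $Z\eta$ we use the same split. The variables within one row or one column of $Z$ are distinct. So by (S10),
$$\sum_i\Big\|\sum_jZ_{ij}Q_{ij}\eta_j\Big\|^2\le Db^2\sum_{i,j}\|Q_{ij}\eta_j\|^2\le D^2b^2\|\eta\|^2 .$$

In $\sum_i\|\sum_jZ_{ij}\Pi_{ij}\eta_j\|^2$, the diagonal terms sum to at most $\nu^2\|\eta\|^2$. For $j\ne l$, the term $Z_{ij}\Pi_{ij}\eta_j$ is fixed by $Q_{ij}$, and $Z_{il}\Pi_{il}\eta_l$ is fixed by $Q_{il}$. Their inner product therefore equals that of $Z_{ij}\Pi_{ij}Q_{il}\eta_j$ and $Z_{il}\Pi_{il}Q_{ij}\eta_l$. The cross terms thus sum to at most
$$b^2\sum_{i,j,l}\|Q_{il}\eta_j\|\,\|Q_{ij}\eta_l\|\le b^2\sum_{i,j,l}\|Q_{il}\eta_j\|^2\le2Db^2\|\eta\|^2 .$$
Altogether, $\|Z\eta\|\le(\nu+\sqrt{2D}\,b+Db)\|\eta\|\le\nu'\|\eta\|$. The argument for $Z^\top$ is the same. ∎
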